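\documentclass[10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newenvironment{paragr}[1][]{\par\refstepcounter{subsubsection}\noindent
  \textbf{\thesubsubsection.\ #1}}{\par\medskip}
\newtheorem{theorem}{Theorem}[subsubsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\ago}{\mathfrak a}\newcommand{\Xgo}{\mathfrak X}
\newcommand{\Sc}{\mathcal S}\newcommand{\Tc}{\mathcal T}\newcommand{\Pc}{\mathcal P}
\newcommand{\Hc}{\mathcal H}\newcommand{\Ac}{\mathcal A}\newcommand{\Lc}{\mathcal L}
\newcommand{\bG}{\mathbf G}\newcommand{\bH}{\mathbf H}\newcommand{\be}{\mathbf e}
\newcommand{\sN}{\mathsf N}\newcommand{\sP}{\mathsf P}
\newcommand{\sU}{\mathsf U}\newcommand{\sJ}{\mathsf J}
\newcommand{\la}{\lambda}\newcommand{\back}{\backslash}
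\newcommand{\beps}{\boldsymbol\varepsilon}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\Tr}{Tr}

\title{The Gan-Gross-Prasad conjecture for Eisenstein series\\
on unitary groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Beuzart-Plessis and Chaudouard which
extend the Gan-Gross-Prasad and Ichino-Ikeda conjectures to regular Eisenstein
series on $U_n\times U_{n+1}$. We still compare the Jacquet-Rallis trace formulas,
but we compute both spectral contributions differently. For unitary groups the
computation comes down to Parseval's identity. For linear groups, a Howe vector at
one auxiliary place lets us unfold the Flicker-Rallis period as for a cusp form.
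\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Parameters and weak base change}

\begin{paragr}
In \cite{BPC}, Beuzart-Plessis and Chaudouard extended the global
Gan-Gross-Prasad conjecture \cite{GGP} and its refinement \cite{II,Ha} to a class of
Eisenstein series on $U(n)\times U(n+1)$. The cuspidal case had been settled in a
series of works which includes \cite{Zh,Xue,BP2,BLZZ} and ends with \cite{BCZ}. Our
purpose is to prove the two main theorems of \cite{BPC} more simply and in the same
generality. We begin with the terminology.
\end{paragr}

\begin{paragr}[Regular parameters.] ---
Let $E/F$ be a quadratic extension of number fields, $\A$ the ad\`ele ring of $F$
and $\eta$ the quadratic character of $E/F$. Put $G'_m=\GL_{m,F}$ and
$G_m=\Res_{E/F}\GL_m$. Cuspidal representations of a group $M$ are normalized to be
trivial on the split component $A_M^\infty$ of the center. If $\tau$ is a cuspidal
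representation of $G_m(\A)$, we write $\tau^*$ for its conjugate dual and $\tau[s]$
for $\tau\otimes|\det|_E^s$. A \emph{regular Hermitian Arthur parameter} of $G_m$ is
an isobaric sum
\[
\Pi=\Pi_0\boxplus\tau_1\boxplus\tau_1^*\boxplus\dots\boxplus\tau_r\boxplus\tau_r^*
\]
of pairwise distinct cuspidal representations, in which each of the $r_0$
constituents of $\Pi_0$ is conjugate self-dual and has an
$\As^{(-1)^{m+1}}$ $L$-function with a pole at $s=1$. We put
$S_\Pi=(\mathbb Z/2\mathbb Z)^{r_0}$ and $\ago_\Pi^*=\R^r$. For
$\la\in i\ago_\Pi^*$, the representation $\Pi_\la$ is obtained by replacing
$\tau_i,\tau_i^*$ with $\tau_i[\la_i],\tau_i^*[-\la_i]$.

Fix $n\geq1$ and let $G=G_n\times G_{n+1}$. These notions extend to
$\Pi=\Pi_n\boxtimes\Pi_{n+1}$, with $r$ and $r_0$ counted over both factors. Such a
parameter is \emph{$H$-regular} if no cuspidal constituent of $\Pi_n$ is
contragredient to one of $\Pi_{n+1}$. \emph{Throughout the paper, $\Pi$ is a fixed
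$H$-regular Hermitian Arthur parameter of $G$.}
\end{paragr}

\begin{paragr}[Unitary groups.] ---
Let $h$ be a Hermitian space of rank $n$ over $E$ and $h_0$ the norm form on $E$.
Put $U'_h=U(h)$, $U''_h=U(h\oplus h_0)$ and $U_h=U'_h\times U''_h$, and embed
$U'_h$ diagonally in $U_h$. Let $P$ be a parabolic subgroup of $U_h$ and $\sigma$ a
cuspidal representation of $M_P(\A)$. We call $\Pi$ a \emph{weak base change} of
$(P,\sigma)$ if $\sigma=\tau_1\boxtimes\dots\boxtimes\tau_r\boxtimes\sigma_0$, where
$\sigma_0$ is a representation of a product of two unitary groups whose base change
is $\Pi_{0,v}$ at almost all split places $v$. Then $\ago_P^*=\ago_\Pi^*$ and we put
$\Sigma_\la=\Ind_P^{U_h}(\sigma\otimes\la)$. By the functional equation of
Eisenstein series, it does not matter how the pairs $\{\tau_i,\tau_i^*\}$ are
ordered or labeled.
\end{paragr}

\subsection{The two conjectures for Eisenstein series}

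\begin{paragr}
Suppose that $\Pi$ is a weak base change of $(P,\sigma)$. For $\varphi$ in the
space of automorphic forms induced from $\sigma$ and $\la\in i\ago_\Pi^*$, put
\[
\Pc(\varphi,\la)=\int_{[U'_h]}\Lambda^TE(x,\varphi,\la)\,dx ,
\]
where $\Lambda^T$ is the truncation operator of Ichino and Yamana, see
\eqref{eq:Lambda}. This does not depend on $T$ (Proposition \ref{prop:period}).
Adelic groups carry their Tamagawa measures.
\end{paragr}

\begin{paragr}[Non-vanishing.] ---
\begin{theorem}\label{thm:GGP}
For $\la\in i\ago_\Pi^*$, the following conditions are equivalent:
\begin{enumerate}
\item the completed Rankin-Selberg $L$-function of $\Pi_\la$ is non-zero at
$\frac12$;
\item for some $h$, some parabolic subgroup $P\subset U_h$ and some irreducible
cuspidal subrepresentation $\sigma$ of $M_P(\A)$ with weak base change $\Pi$, the
linear form $\Pc(\cdot,\la)$ is non-zero.
\end{enumerate}
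\end{theorem}
\end{paragr}

\begin{paragr}[Factorization.] ---
Let $\As'=\As^{(-1)^n}\boxtimes\As^{(-1)^{n+1}}$ and
\[
\Lc(s,\Sigma_\la)=(s-\tfrac12)^{-r}\prod_{i=1}^{n+1}L(s+i-\tfrac12,\eta^i)\,
\frac{L(s,\Pi_\la)}{L(s+\frac12,\Pi_\la,\As')} .
\]
This is holomorphic at $\frac12$. Its local factors, which do not include the power
of $s-\frac12$, are denoted by $\Lc(s,\Sigma_{\la,v})$. Write the measure on
$U'_h(\A)$ as a product $\prod_v dx_v$.

\begin{theorem}\label{thm:II}
Suppose that $\Pi$ is a weak base change of $(P,\sigma)$ and that $\sigma$ is
tempered at every place. For all $\la\in i\ago_\Pi^*$ and all non-zero factorizable
$\varphi=\otimes_v\varphi_v$,
\[
\frac{|\Pc(\varphi,\la)|^2}{\langle\varphi,\varphi\rangle_{\rm Pet}}
=|S_\Pi|^{-1}\Lc(\tfrac12,\Sigma_\la)\prod_v
\frac{\int_{U'_h(F_v)}\langle\Sigma_{\la,v}(x_v)\varphi_v,\varphi_v\rangle\,dx_v}
{\Lc(\frac12,\Sigma_{\la,v})\,\langle\varphi_v,\varphi_v\rangle}.
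\]
\end{theorem}

The case $r=0$ is the main result of \cite{BCZ}. Our proof includes that case and
does not assume it. In \cite[Section 8]{BPC} the two theorems are applied to Bessel
periods of any corank; we do not revisit that application.
\end{paragr}

\subsection{On the regular contributions to the Jacquet-Rallis trace formulas}

\begin{paragr}
Following Jacquet and Rallis \cite{JR}, one compares a trace formula on $G$ with
trace formulas on the groups $U_h$. The main task is to compute what $\Pi$
contributes to each of them. This occupies Sections 3 to 6 of \cite{BPC}, and it is
the part that we replace.
\end{paragr}

\begin{paragr}
For unitary groups, \cite{BPC} proves an asymptotic comparison between Zydor's
modified kernel and the kernel truncated by $\Lambda^T$. No such comparison is needed
here. If one integrates in the first variable first, all the correction terms of the
modified kernel vanish, because distinct cuspidal data of $\GL_k$ are orthogonal. For
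the same reason, the function of the second variable that remains is rapidly
decreasing. The contribution is thus an inner product of two Schwartz functions, and
Parseval's identity computes it. This argument adapts to unitary groups an idea used
for the Rankin-Selberg period in \cite[Sections 7 and 8]{BCZ}.
\end{paragr}

\begin{paragr}
For linear groups one needs the spectral expansion of the Flicker-Rallis period in
terms of Whittaker functions. Two proofs are given in \cite{BPC}. The first uses
Chaudouard's spectral expansion for $\GL_n(E)/\GL_n(F)$, followed by a comparison of
intertwining periods with Whittaker integrals. The second adapts
\cite[Section 6]{BCZ} and is closer to ours. It unfolds Flicker's integral for a
non-cuspidal function, and it requires the analysis of the degenerate terms of the
unfolding, a Phragm\'en-Lindel\"of argument and a residue computation in several
variables.

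We project the function on a Howe vector at one split place. The degenerate terms are
then identically zero, and the period is only changed by a Hecke operator that does
not vanish on any $\Pi_\la$. A dual Howe vector at a second place makes Flicker's
integral converge for all $s$, even for Eisenstein series, which gives the uniform
bounds. Finally we dilate the Schwartz function instead of taking a residue, and the
expansion follows from Fourier inversion. The compact subgroups involved are due to
Howe and Rodier, see \cite{Ro,Ba}. Removing Fourier coefficients by a condition at one
place is a device familiar from converse theorems \cite{CPS}.
\end{paragr}

\begin{paragr}[Results that we quote.] ---
We use no result of \cite{BPC}. We do rely on the following earlier work, as
\cite{BPC} does: the coarse trace formulas and their geometric comparison
\cite{Zy,CZ,BCZ}, smooth transfer \cite{Zh,Xue}, multipliers \cite{BLZZ}, Lapid's
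bounds for Eisenstein series \cite{La2}, and the theory of Rankin-Selberg and Asai
integrals, including the extension of the Rankin-Selberg period in \cite{BCZ}.
Theorem \ref{thm:II} also uses \cite{BP2,BP3,Mok,KMSW}. Each of these results is
stated where it is needed. The final comparison follows the plan of
\cite[Section 7]{BPC}.
\end{paragr}

\subsection{Organization of the paper}

\begin{paragr}
Section \ref{sec:prelim} contains notation and two general lemmas. The contribution
of $\Pi$ is computed in Section \ref{sec:U} for unitary groups (Theorem \ref{thm:J})
and in Section \ref{sec:G} for linear groups (Theorems \ref{thm:FR} and
\ref{thm:I}). In Section \ref{sec:proof} we compare the two and prove Theorems
\ref{thm:GGP} and \ref{thm:II}.
\end{paragr}

\section{Preliminaries}\label{sec:prelim}

\subsection{Measures and spaces of functions}

\begin{paragr}[Measures.] ---
Our conventions are those of \cite[Section 2]{BCZ}. Local measures are attached to
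rational volume forms and to a non-trivial character $\psi'$ of $\A/F$. For $\GL_m$
the form is $\bigwedge dg_{ij}/\det(g)^m$. If $S$ is a large finite set of places,
the Tamagawa measure of $\bG(\A)$ is $dg_S\times dg^S$, where $dg_S=\prod_{v\in S}dg_v$
and $dg^S$ gives $\bG(\mathcal O^S)$ the volume $1/\Delta^S_\bG$. For $G_m$, $G'_m$
and a unitary group of rank $m$, the number $\Delta_\bG^S$ is the leading Laurent
coefficient at $s=0$ of
\[
\prod_{i=1}^m\zeta^S_E(s+i),\qquad\prod_{i=1}^m\zeta_F^S(s+i),\qquad
\prod_{i=1}^mL^S(s+i,\eta^i)
\]
respectively. A star on an $L$-function also denotes a leading coefficient. The
coordinates $\la_j$ on $i\ago_P^*$ are the exponents of $|\det|_E$ on the linear
factors of $M_P$. The measure on $i\ago_P^*$, and on $i\ago_\Pi^*$, is
$\prod_j(d\la_j/2\pi i)$.
\end{paragr}

\begin{paragr}[Cuspidal data and kernels.] ---
Let $\bG$ be a reductive group and $Q$ a parabolic subgroup. Put
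$[\bG]_Q=M_Q(F)N_Q(\A)\back\bG(\A)$ and fix a height $\|\cdot\|$ on this quotient. We
omit $Q$ when $Q=\bG$. We have the Schwartz spaces $\Sc(\bG(\A))$ and
$\Sc([\bG]_Q)$. Let $\Tc_N([\bG])$ be the space of smooth functions all of whose
derivatives are $O(\|x\|^N)$, and let $\Tc([\bG])=\bigcup_N\Tc_N([\bG])$. Statements
of continuity refer to functions of a fixed level.

To a cuspidal datum $\chi$ corresponds a summand $L^2_\chi([\bG]_Q)$ of
$L^2([\bG]_Q)$. Its intersection $\Sc_\chi([\bG]_Q)$ with the Schwartz space contains
the pseudo-Eisenstein series of $\chi$ as a dense subspace \cite[\S2.9]{BCZ}. Let
$\Tc_\chi([\bG])$ be the subspace of $\Tc([\bG])$ orthogonal to all
$\Sc_{\chi'}([\bG])$ with $\chi'\neq\chi$. It contains the Eisenstein series of $\chi$.

For $f\in\Sc(\bG(\A))$, let $K_{f,Q}=\sum_\chi K_{f,Q,\chi}$ be the kernel of $R(f)$
on $L^2([\bG]_Q)$. By \cite[Lemma 2.10.1.1]{BCZ}, there is $N_0$ such that for all
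$N\geq0$
\begin{equation}\label{eq:kernel}
\sum_\chi|K_{f,Q,\chi}(x,y)|\ll\|x\|^{N+N_0}\|y\|^{-N}.
\end{equation}
The same holds for all derivatives, and with $x$ and $y$ exchanged. In particular
$K_{f,Q,\chi}(\cdot,y)\in\Sc_\chi([\bG]_Q)$.
\end{paragr}

\begin{paragr}[Regular data.] ---
Let $(M_P,\pi)$ represent $\chi$. Let $\Ac_{P,\pi}$ be the space induced from the
$\pi$-isotypic cusp forms, with its Petersson product and the actions $I(\la,\cdot)$.
A sum over $\varphi$ always runs through an orthonormal basis of $\Ac_{P,\pi}$ made
of vectors isotypic under a maximal compact subgroup. Eisenstein series are
meromorphic in $\la$ and continuous in $\varphi$, with values in $\Tc([\bG])$
\cite{La1}. For continuous linear forms $\ell,\ell'$ on $\Ac_{P,\pi}$, the relative
character $\sum_\varphi\ell(I(\la,f)\varphi)\overline{\ell'(\varphi)}$ converges
absolutely and is continuous in $f$. It is continuous in $\la$ if $\ell$ and $\ell'$
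are, see \cite[Proposition 2.8.4.1]{BCZ}.

Assume that $\chi$ is \emph{regular}, that is, $\pi$ has trivial stabilizer in the
Weyl group of $M_P$. Then $\chi$ supports no residual spectrum and Langlands'
decomposition \cite{MW} reads
\begin{equation}\label{eq:parseval}
\langle\phi,\phi'\rangle=\int_{i\ago_P^*}\sum_\varphi
\langle\phi,E(\varphi,\la)\rangle\langle E(\varphi,\la),\phi'\rangle\,d\la,
\qquad\phi,\phi'\in\Sc_\chi([\bG]),
\end{equation}
with absolute convergence. Put
$\phi_\la=\sum_\varphi\langle\phi,E(\varphi,\la)\rangle E(\varphi,\la)$. When
$\bG=G$, Lapid's theorem (\cite{La2}, \cite[Theorem 2.9.8.1]{BCZ}) gives an $N$ such
that, for $\phi\in\Sc_\chi([G])$,
\begin{equation}\label{eq:lapid}
\la\mapsto\phi_\la\text{ is a Schwartz function }i\ago_P^*\to\Tc_N([G]),
\quad\text{and}\quad\phi=\int_{i\ago_P^*}\phi_\la\,d\la .
\end{equation}
\end{paragr}

\subsection{Two lemmas}

\begin{paragr}[Integration of a kernel in one variable.] ---
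Let $\bH$ be a reductive subgroup of $\bG$ and put
\[
\Theta_{f,\chi}(y)=\int_{[\bH]}\overline{K_{f,\chi}(x,y)}\,dx .
\]

\begin{lemma}\label{lem:theta}
Assume that integration over $[\bH]$ extends from $\Sc_\chi([\bG])$ to a continuous
linear form $\Pc^*$ on $\Tc_\chi([\bG])$. Then
$\Theta_{f,\chi}\in\Sc_\chi([\bG])$ and
\begin{equation}\label{eq:theta}
\langle\phi,\Theta_{f,\chi}\rangle=\Pc^*(R(f)\phi),\qquad\phi\in\Tc_\chi([\bG]).
\end{equation}
Moreover $\Theta_{f_1*f_2^*,\chi}=R(f_2)\Theta_{f_1,\chi}$, where
$f^*(g)=\overline{f(g^{-1})}$.
\end{lemma}

\begin{proof}
By \eqref{eq:kernel}, the functions $\|y\|^NK_{f,\chi}(\cdot,y)$ form a bounded
subset of $\Tc_{N+N_0}$, and the same holds after differentiation in $y$. Applying
$\Pc^*$ shows that $\Theta_{f,\chi}$ is a Schwartz function. For
$\phi\in\Tc([\bG])$, the integral $\int K_{f,\chi}(\cdot,y)\phi(y)\,dy$ converges in
some $\Tc_N$, so it commutes with $\Pc^*$. It equals $R(f)\phi$ if $\phi\in\Tc_\chi$,
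and $0$ if $\phi\in\Sc_{\chi'}$ with $\chi'\neq\chi$. This proves the first two
assertions. The third follows from \eqref{eq:theta}.
\end{proof}
\end{paragr}

\begin{paragr}[Separation of parameters.] ---
We use Ramakrishnan's theorem \cite{Ra}: two isobaric representations of $G_m(\A)$
that agree at almost all split places are isomorphic. By \cite[II, Theorem 4.4]{JS}
they then have the same cuspidal constituents. Let $V$ be a set of finite split places
at which $\Pi$ is unramified, containing almost all split places. Let $\Hc_V$ be the
restricted tensor product of the spherical Hecke algebras $\Hc_v$ of $G(F_v)$ for
$v\in V$. We write $g(\Pi_\la)$ for the eigenvalue of $g\in\Hc_V$ on $\Pi_\la$.

\begin{lemma}\label{lem:sep}
Let $b$ be continuous and integrable on $i\ago_\Pi^*$. If
$\int g(\Pi_\la)b(\la)\,d\la=0$ for all $g\in\Hc_V$, then $b=0$.
\end{lemma}

\begin{proof}
Let $X$ be the product over $v\in V$ of the unramified unitary duals, a compact
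space. The map $\la\mapsto(\Pi_{\la,v})_v$ to $X$ is continuous. It is injective by
Ramakrishnan's theorem and the regularity of $\Pi$. By the Stone-Weierstrass theorem,
the image of the measure $b(\la)d\la$ is zero. Each compact subset of $i\ago_\Pi^*$
is the preimage of its image, so $b$ has integral zero on it.
\end{proof}
\end{paragr}

\section{The regular contributions for unitary groups}\label{sec:U}

\subsection{Notations and statement}

\begin{paragr}
We fix $h$ and drop it from the notation. A standard parabolic subgroup $Q'$ of $U'$
is the stabilizer of an isotropic flag. Let $Q''$ be the stabilizer of the same flag
in $U''$. In this section $Q$ runs through the subgroups $Q'\times Q''$ of $U$ so
obtained. Put $\epsilon_Q=(-1)^{\dim\ago_{Q'}}$ and, in Arthur's notation,
$\hat\tau^T_Q(x)=\hat\tau_{Q'}(H_{Q'}(x)-T)$ for sufficiently positive $T$. For
$\phi\in\Tc([U])$ and $x\in[U']$, let
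\begin{equation}\label{eq:Lambda}
\Lambda^T\phi(x)=\sum_Q\epsilon_Q\sum_{\delta\in Q'(F)\back U'(F)}
\hat\tau_Q^T(\delta x)\,\phi_{U'\times Q''}(\delta x),
\end{equation}
where the subscript denotes a constant term.

By \cite[Lemma 2.2]{IY}, the same formula sends $\Tc([U''])$ to rapidly decreasing
functions on $[U']$. By the Banach-Steinhaus theorem it does so continuously.
Applying this to the functions $\phi(x,\cdot)$, we see that
\[
\Pc^T(\phi)=\int_{[U']}\Lambda^T\phi(x)\,dx
\]
is a continuous linear form on $\Tc([U])$.
\end{paragr}

\begin{paragr}[The trace formula.] ---
For $f\in\Sc(U(\A))$, the integral of Zydor's modified kernel over $[U']$ in the first
variable is
\begin{equation}\label{eq:kT}
k_f^T(y)=\sum_Q\epsilon_Q\sum_{\delta\in Q'(F)\back U'(F)}\hat\tau_Q^T(\delta y)
\int_{[U']_{Q'}}K_{f,Q}(x,\delta y)\,dx .
\end{equation}
The integral $\int_{[U']}k_f^T(y)\,dy$ converges and is an exponential-polynomial in
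$T$, whose purely polynomial part is a constant $J(f)$. This is due to Zydor
\cite{Zy} for compactly supported $f$. For Schwartz functions see \S1.1.3 of the
published version of \cite{CZ}.

If $(P,\sigma)$ has weak base change $\Pi$, its cuspidal datum is regular, and we put
\[
J_\sigma(\la,f)=\sum_\varphi\Pc(I(\la,f)\varphi,\la)\,\overline{\Pc(\varphi,\la)} .
\]

\begin{theorem}\label{thm:J}
Let $\Xgo$ be a finite set of cuspidal data $(M_P,\sigma)$ with weak base change
$\Pi$. If $R(f)$ vanishes on $L^2_\chi([U])$ for all $\chi\notin\Xgo$, then
\[
J(f)=\sum_{\sigma\in\Xgo}\int_{i\ago_\Pi^*}J_\sigma(\la,f)\,d\la ,
\]
and the integrals converge absolutely.
\end{theorem}
\end{paragr}

\subsection{The regularized period}

\begin{paragr}
In this subsection $\chi$ is the datum of a pair $(P,\sigma)$ with weak base change
$\Pi$.

\begin{lemma}\label{lem:vanish}
Let $Q\neq U$. Let $\phi$ be an element of $\Sc_\chi([U]_Q)$, or the constant term
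along $Q$ of an element of $\Sc_\chi([U])$. For a function $a$ on $\ago_{Q'}$, the
integral $\int_{[U']_{Q'}}a(H_{Q'}(x))\phi(x)\,dx$ is zero whenever it converges
absolutely.
\end{lemma}

\begin{proof}
The linear group $G_k$ of the first subspace of the flag is a factor of both $M_{Q'}$
and $M_{Q''}$. By the Iwasawa decomposition it suffices to show that
$\int_{[G_k]^1}\phi(mx)\,dm=0$ for every $x$. As $[G_k]^1$ has finite volume, we may
assume by density that $\phi=\phi'\otimes\phi''$, where each factor is a
pseudo-Eisenstein series or the constant term of one.

The function $m\mapsto\phi'(mx)$ is bounded, so it lies in $L^2([G_k]^1)$. By the
formula for constant terms \cite[II.1.7]{MW}, it is supported on cuspidal data formed
from the constituents $\tau_i,\tau_i^*$ of $\Pi_n$. Likewise
$m\mapsto\overline{\phi''(mx)}$ is supported on data formed from contragredients of
constituents of $\Pi_{n+1}$. By $H$-regularity no datum is of both kinds, so the two
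functions are orthogonal.
\end{proof}
\end{paragr}

\begin{paragr}
\begin{proposition}\label{prop:period}
For $\phi\in\Sc_\chi([U])$ we have $\Pc^T(\phi)=\int_{[U']}\phi(x)\,dx$. The form
$\Pc(\cdot,\la)$ is independent of $T$ and is $U'(\A)$-invariant.
\end{proposition}

\begin{proof}
The sum over $\delta$ in \eqref{eq:Lambda} has $O(\|x\|^C)$ non-zero terms for some $C$
\cite[Lemma 5.1]{Ar}. Each term is at most $\sup_y|\phi(x,y)|$, which decreases
rapidly on $[U']$. So we may integrate term by term. The term of $Q$ gives
$\epsilon_Q\int_{[U']_{Q'}}\hat\tau_Q^T(x)\phi_Q(x)\,dx$, which vanishes for $Q\neq U$
by Lemma \ref{lem:vanish}. This proves the first assertion.

Let $T'$ be another parameter and $u\in U'(\A)$. The continuous form
$\ell=\Pc^T-\Pc^{T'}\circ R(u)$ vanishes on $\Sc_\chi([U])$. Take $\varphi$ in our
basis, $\kappa$ in the cone of convergence and a Paley-Wiener function $a$. The
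integral $\int_{\Re\la=\kappa}a(\la)E(\varphi,\la)\,d\la$ converges in some $\Tc_N$
and is a pseudo-Eisenstein series. Hence
$\int_{\Re\la=\kappa}a(\la)\ell(E(\varphi,\la))\,d\la=0$ for all $a$, and
$\ell(E(\varphi,\la))=0$ when $\Re\la=\kappa$. We conclude by analytic continuation
in $\la$ and continuity in $\varphi$.
\end{proof}
\end{paragr}

\subsection{Proof of Theorem \ref{thm:J}}

\begin{paragr}
Let $\chi\notin\Xgo$. Since $R(f)$ kills the pseudo-Eisenstein series of $\chi$, it
kills its Eisenstein series, by the argument just used. Taking constant terms at a
generic $\la$, we see that $I(\la,f)=0$ for every representative of $\chi$. Thus
$K_{f,Q,\chi}=0$ for all $Q$. For $\chi\in\Xgo$ and $Q\neq U$, Lemma \ref{lem:vanish}
gives $\int_{[U']_{Q'}}K_{f,Q,\chi}(x,y)\,dx=0$. So only $Q=U$ survives in
\eqref{eq:kT}, and
\[
J(f)=\sum_{\chi\in\Xgo}\int_{[U']}\overline{\Theta_{f,\chi}(y)}\,dy .
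\]

We compute the term of $\chi=(M_P,\sigma)$ for an arbitrary Schwartz function $f$. By
Proposition \ref{prop:period}, Lemma \ref{lem:theta} applies with $\Pc^*=\Pc^T$. By
the Dixmier-Malliavin theorem we may assume that $f=f_1*f_2^*$. Then
\[
\int_{[U']}\overline{\Theta_{f,\chi}(y)}\,dy
=\overline{\Pc^T(R(f_2)\Theta_{f_1,\chi})}
=\langle\Theta_{f_2,\chi},\Theta_{f_1,\chi}\rangle .
\]
By \eqref{eq:parseval} and \eqref{eq:theta}, this is the absolutely convergent integral
\[
\int_{i\ago_\Pi^*}\sum_\varphi\Pc(I(\la,f_1)\varphi,\la)\,
\overline{\Pc(I(\la,f_2)\varphi,\la)}\,d\la .
\]
The inner sum is $J_\sigma(\la,f)$ because $I(\la,\cdot)$ is unitary. \qed
\end{paragr}

\section{The regular contribution for linear groups}\label{sec:G}

\subsection{Notations and statements}

\begin{paragr}
Let $H=G_n$, embedded diagonally in $G$, and let $G'=G'_n\times G'_{n+1}$. For
$g=(g_n,g_{n+1})\in G'(\A)$ put
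$\eta_{G'}(g)=\eta(\det g_n)^{n+1}\eta(\det g_{n+1})^n$ and
$|g|=|\det g_n\det g_{n+1}|$. Let $\sN=\sN_n\times\sN_{n+1}$ be the upper unipotent
subgroup of $G$ and $\sP=\sP_n\times\sP_{n+1}$ the product of the mirabolic
subgroups. A prime denotes intersection with $G'$. Fix a non-trivial character $\psi$
of $\A_E/(E+\A)$, and let $\psi_\sN$ be given on $\sN_m(\A)$ by
$\psi((-1)^m\sum u_{i,i+1})$. It is trivial on $\sN'(\A)$ and on $(\sN\cap H)(\A)$.
The Whittaker function of $\phi\in\Tc([G])$ is
$W_\phi(g)=\int_{[\sN]}\phi(ug)\psi_\sN(u)^{-1}du$.

Let $\chi_0=(M,\pi)$ be the cuspidal datum of $\Pi$; it is regular. For
$\nu\in i\ago_M^*$, the representation $\Pi(\nu)$ induced from $\pi\otimes\nu$ is
irreducible, unitary and generic. We embed $i\ago_\Pi^*$ in $i\ago_M^*$ in such a way
that $\Pi(\la)=\Pi_\la$.
\end{paragr}

\begin{paragr}[Two linear forms.] --- \label{S:forms}
By \cite[Theorem 7.1.3.1]{BCZ}, which applies to $H$-regular data, integration over
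$[H]$ extends from $\Sc_{\chi_0}([G])$ to a continuous form $\Pc_H^*$ on
$\Tc_{\chi_0}([G])$. Moreover $\Pc^*_H(\phi)$ is the value at $s=0$ of the analytic
continuation of
\[
\int_{(\sN\cap H)(\A)\back H(\A)}W_\phi(x)|\det x|_E^s\,dx .
\]
By \cite{JPSS,Ja1}, $\Pc_H^*$ is non-zero on the space of Eisenstein series of
$\Pi_\la$ if and only if $L(\frac12,\Pi_\la)\neq0$.

Let $\As_G=\As^{(-1)^{n+1}}\boxtimes\As^{(-1)^n}$. For $\phi$ in the same space, put
\[
\beta(\phi)=\frac{L^{S,*}(1,\Pi_\la,\As_G)}{\Delta_{G'}^S}
\int_{\sN'(F_S)\back\sP'(F_S)}W_\phi(p)\eta_{G'}(p)\,dp .
\]
This converges, is continuous in $\phi$, and is independent of $S$ for $S$ large
\cite{Fl,BP1}. The form $\beta$ is non-zero, since Kirillov models contain the
compactly supported functions \cite{GK,Ja2,Ke}. At a finite split place $v$ it is
invariant under $G'(F_v)$, by Bernstein's theorem \cite{Be}. We put
\[
I_\Pi(\la,f)=\sum_\varphi\Pc_H^*\big(E(I(\la,f)\varphi,\la)\big)\,
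\overline{\beta(E(\varphi,\la))},\qquad\la\in i\ago_\Pi^* .
\]
\end{paragr}

\begin{paragr}
Fix a finite split place $v$ at which $\Pi$ and $\psi$ are unramified, and let
$K_v=G(\mathcal O_v)$. Write $\Pc_{G'}(\phi)=\int_{[G']}\phi(g)\eta_{G'}(g)\,dg$.

\begin{theorem}\label{thm:FR}
There is $z=z^*\in\Hc_v$, with $z(\Pi_\la)>0$ for all $\la\in i\ago_\Pi^*$, such that
for every $K_v$-invariant $\phi\in\Sc_{\chi_0}([G])$
\[
\Pc_{G'}(R(z)\phi)=|S_\Pi|^{-1}\int_{i\ago_\Pi^*}z(\Pi_\la)\,\beta(\phi_\la)\,d\la .
\]
The integrand is continuous and integrable.
\end{theorem}

The proof is given in \S\S\ref{ss:howe}--\ref{ss:FR}.
\end{paragr}

\begin{paragr}[The trace formula.] ---
The Jacquet-Rallis trace formula for $G$ is a distribution $I=\sum_\chi I_\chi$ on
$\Sc(G(\A))$. We only need the following description of it, from
\cite[Theorem 1.2.4.1]{BCZ}. Let $F^T$ be Arthur's characteristic function for
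$G_{n+1}$, which tends to $1$ pointwise as $T\to\infty$. Each of the expressions
\begin{equation}\label{eq:two}
\int_{[H]}F^T(x)\int_{[G']}K_{f,\chi}(x,g)\eta_{G'}(g)\,dg\,dx,\qquad
\int_{[G']}F^T(g_n)\,\overline{\Theta_{f,\chi}(g)}\,\eta_{G'}(g)\,dg
\end{equation}
is asymptotic to an exponential-polynomial in $T$ whose purely polynomial part is the
constant $I_\chi(f)$. Here $\Theta_{f,\chi}$ is defined with $\bH=H$. Let $A_G$ be the
center of $G'$.

\begin{theorem}\label{thm:I}
Let $f\in\Sc(G(\A))$ be bi-$K_v$-invariant. Then $I_\Pi(\la,f)$ is continuous in
$\la$. If $R(f)$ kills the $\chi$-part of $L^2(A_G(\A)G(F)\back G(\A))$ for all
$\chi\neq\chi_0$, then
\[
I(f*z)=|S_\Pi|^{-1}\int_{i\ago_\Pi^*}z(\Pi_\la)\,I_\Pi(\la,f)\,d\la ,
\]
and the integral converges absolutely.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:theta}, $\Theta=\Theta_{f,\chi_0}$ lies in $\Sc_{\chi_0}([G])$ and
$\overline{\beta(\Theta_\la)}=I_\Pi(\la,f)$. The continuity therefore follows from
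Theorem \ref{thm:FR}. The inner integral of the first expression \eqref{eq:two}
factors through integration over $[A_G]$, on which $\eta_{G'}$ is trivial. So the
hypothesis gives $I_\chi(f*z)=0$ for $\chi\neq\chi_0$. For $\chi_0$ we have
$\Theta_{f*z,\chi_0}=R(z)\Theta$, and the second expression tends to
$\overline{\Pc_{G'}(R(z)\Theta)}$. This limit is thus $I_{\chi_0}(f*z)$, and Theorem
\ref{thm:FR} computes it.
\end{proof}
\end{paragr}

\subsection{Howe vectors}\label{ss:howe}

\begin{paragr}
Let $k=F_v$, with ring of integers $\mathcal O$ and uniformizer $\varpi$. In this
paragraph the groups are subgroups of $\GL_m(k)$, and $\psi_0$ is an unramified
character of $k$. Let
\[
\sJ_m=\{j\mid j_{ab}-\delta_{ab}\in\varpi^{1+2(a-b)}\mathcal O\text{ for all }a,b\},
\qquad\theta(j)=\psi_0\Big(\sum_aj_{a,a+1}\Big).
\]
The set $\sJ_m$ is a diagonal conjugate of the group $1+\varpi M_m(\mathcal O)$, and
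$\theta$ is a character of it. The same formula defines a generic character of the
upper unipotent group, which we also call $\theta$. Embed $\GL_l$ in the upper left
corner. Let $\sU_l$ be the unipotent radical of its mirabolic subgroup $\sP_l$, and
let $\sU_{>l}=\sU_{l+1}\cdots\sU_m$.

\begin{lemma}\label{lem:howe}
Let $1\leq l\leq m$ and let $w$ be a function on $\sP_m$ such that
$w(upj)=\theta(u)\theta(j)w(p)$ for $u\in\sU_{>l}$ and $j\in\sJ_m\cap\sP_m$.
\begin{enumerate}
\item The support of $w$ is contained in $\sU_{>l}\sP_l(\sJ_m\cap\sP_m)$.
\item If $l\geq2$ and $w$ is left $\sU_l$-invariant, then $w=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We use descending induction, the case $l=m$ being empty. Since
$\sP_{l+1}=\sU_{l+1}\GL_l$, it suffices to show that $g\in\sP_l\sJ_l$ if $g\in\GL_l$
and $w(g)\neq0$. Let $u\in\sU_{l+1}\cap\sJ_m$; its entries
$x_b=u_{b,l+1}$ are arbitrary in $\varpi^{2(b-l)-1}\mathcal O$. Computing
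$w(gu)=w(gug^{-1}g)$ in two ways gives
$\psi_0(\sum_b(g_{lb}-\delta_{lb})x_b)=1$. Hence
$g_{lb}-\delta_{lb}\in\varpi^{1+2(l-b)}\mathcal O$. This says that the last row of $g$
is that of an element of $\sJ_l$.

2. For $p\in\sP_l$ and $u\in\sU_l\cap\sJ_m$ we have $\theta(u)w(p)=w(pu)=w(p)$, since
$\sU_l$ is normal in $\sP_l$. As $\theta$ is non-trivial on $\sU_l\cap\sJ_m$, the
function $w$ vanishes on $\sP_l$. By assertion 1 it vanishes everywhere.
\end{proof}
\end{paragr}

\begin{paragr}
We have $G(F_v)=G'(F_v)\times G'(F_v)$. Let
$\sJ=\sJ_n\times\sJ_{n+1}\subset G'(F_v)$. Choose $\psi_0$ for each of the two ranks
so that $\psi_\sN$ is $\theta\boxtimes\theta^{-1}$ at $v$. A function is of
\emph{Howe type at $v$} if it transforms on the right under $\sJ\times\sJ$ by
$\theta\boxtimes\theta^{-1}$. The projector on such functions is $R(\beps)$, where
\[
\beps=\varepsilon\otimes\varepsilon^\vee,\qquad
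\varepsilon=\vol(\sJ)^{-1}\theta^{-1}\mathbf 1_\sJ,\qquad a^\vee(g)=a(g^{-1}).
\]
The group $\sJ$ is the product of its upper unipotent part and of its lower triangular
part. The latter lies in $G'(\mathcal O_v)$ and in the kernel of $\theta$. So for a
spherical Whittaker function $W^\circ$ we have
\begin{equation}\label{eq:W1}
(R(\beps)W^\circ)(1)=W^\circ(1).
\end{equation}
\end{paragr}

\begin{paragr}[The operator $z$.] ---
Let $e$ be the idempotent of $G'(\mathcal O_v)$ and put
$z=(e*\varepsilon*e)\otimes e$. Then $z=z^*$. The eigenvalue $z(\Pi_\la)$ is the
squared norm of the image under $\varepsilon$ of a unit spherical vector, so it is
positive by \eqref{eq:W1}.

Let $\ell$ be a linear form invariant under the diagonal subgroup $G'(F_v)$. Then
$\ell\circ R(a\otimes b)=\ell\circ R((b^\vee*a)\otimes\delta_1)$. Taking
$a=\varepsilon*e$ and $b=\varepsilon^\vee*e$, we get
$\ell(R(\beps)\phi)=\ell(R(z)\phi)$ for every $K_v$-invariant $\phi$. We apply this to
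$\Pc_{G'}$ and to $\beta$. Theorem \ref{thm:FR} is thereby reduced to the following
statement.

\begin{proposition}\label{prop:FR}
If $\phi\in\Sc_{\chi_0}([G])$ is of Howe type at $v$, then $\la\mapsto\beta(\phi_\la)$
is a Schwartz function on $i\ago_\Pi^*$, and
$\Pc_{G'}(\phi)=2^{-r_0}\int_{i\ago_\Pi^*}\beta(\phi_\la)\,d\la$.
\end{proposition}
\end{paragr}

\subsection{Unfolding}

\begin{paragr}
The group $G'$ acts on the right on pairs of rows, and $\sP'$ is the stabilizer of the
pair $\be$ of last basis vectors. For $\Phi\in\Sc(\A^n\oplus\A^{n+1})$, put
$\vartheta_\Phi(g)=\sum_{x\in F^n\oplus F^{n+1}}\Phi(xg)$ and
\begin{align*}
\zeta(s,\phi,\Phi)&=\int_{[G']}\phi(g)\vartheta_\Phi(g)\eta_{G'}(g)|g|^s\,dg,\\
Z(s,\phi,\Phi)&=\int_{\sN'(\A)\back G'(\A)}W_\phi(g)\Phi(\be g)\eta_{G'}(g)|g|^s\,dg .
\end{align*}
We say that $\Phi$ is \emph{adapted at $v$} if $\Phi(x)=0$ unless $x_v\in\be\sJ$.

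\begin{proposition}\label{prop:unfold}
Given $N$, the following holds for $\Re(s)$ large. The integral $Z(s,\cdot,\Phi)$
converges absolutely and is continuous on $\Tc_N([G])$. If $\phi\in\Tc_N([G])$ is of
Howe type at $v$ and $\Phi$ is adapted at $v$, then
$\int_{[G']}|\phi(g)\vartheta_\Phi(g)|\,|g|^{\Re(s)}dg$ is bounded by a continuous
semi-norm of $\phi$, and $\zeta(s,\phi,\Phi)=Z(s,\phi,\Phi)$.
\end{proposition}

\begin{proof}
We write the proof for a single factor $G_m$. For $G$ one takes the product of the two
majorants and expands in both variables. We first show that for any $\phi$ and $\Phi$
the integral
\begin{equation}\label{eq:major}
\int_{\sP'(F)\back G'(\A)}\ \sum_{\delta\in\sN(F)\back\sP(F)}
|W_\phi(\delta g)\Phi(\be g)|\,|g|^{\Re(s)}\,dg
\end{equation}
is bounded by a continuous semi-norm of $\phi$.

Let $y\in G_{m-1}(\A)$ have Iwasawa torus component $(t_1,\dots,t_{m-1})$, and put
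$t_m=1$ and $b_i=t_i/t_{i+1}$. Let $\langle b\rangle=\prod_w\max(1,|b|_w)$, the
product being over the places of $E$, and
\[
\Xi(y)=\prod_i|b_i|_E^{-N'}\langle b_i\rangle^{-R},\qquad
\xi(y)=\sum_{\delta\in\sN_{m-1}(F)\back G_{m-1}(F)}\Xi(\delta y).
\]
The standard bound for Whittaker coefficients \cite[Lemma 2.6.1.1]{BCZ} gives $N'$,
depending only on $N$, such that for all $R$
\[
|W_\phi(cuyk)|\leq\|\phi\|_R\,\max(|c|,|c|^{-1})^{N'}\,\Xi(y).
\]
Here $c$ is central, $u\in\sU_m(\A)$, $k$ is in the maximal compact subgroup, and
$\|\cdot\|_R$ is a continuous semi-norm.

Fix $A>0$. After unfolding, $\int_{[G_{m-1}]}\xi(y)\|y\|^A|\det y|_E^a\,dy$ is bounded
by a product of Tate integrals $\int_{\A_E^\times}\langle b\rangle^{C-R}|b|_E^{ia-C_i}d^\times b$,
where $1\leq i\leq m-1$ and the constants $C,C_i$ do not depend on $a$ or $R$. So it
is finite for $a$ large and $R$ large in terms of $a$. Now $\xi$ changes by bounded
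factors under right translation by a compact neighborhood $\Omega$ of $1$. The fibers
of $y\Omega\to[G_{m-1}]$ have $O(\|y\|^{N_1})$ elements, for a fixed $N_1$. Averaging
over $y\Omega$ gives
\[
\xi(y)\ll\|y\|^{N_1-A}|\det y|_E^{-a}.
\]
Write $g=cuyk$ in \eqref{eq:major}. That integral is at most a constant times
\[
\|\phi\|_R\int_{[G'_{m-1}]}\xi(y)|\det y|^{\Re(s)-1}dy\cdot
\sup_k\int_{\A^\times}\max(|c|,|c|^{-1})^{N'}|\Phi(c\be k)|\,|c|^{m\Re(s)}d^\times c .
\]
We take $A$ large and $2a=\Re(s)-1$. Both integrals are then finite for $\Re(s)$
large. This proves the bound for \eqref{eq:major}. The terms with $\delta\in\sP'(F)$
give the assertion on $Z$.

Now let $\phi$ be of Howe type and $\Phi$ adapted. Then $\Phi(0)=0$, so
\[
\zeta(s,\phi,\Phi)=\int_{\sP'(F)\back G'(\A)}\phi(g)\Phi(\be g)\eta_{G'}(g)|g|^s\,dg,
\]
and only the $g$ with $g_v\in\sP'(F_v)\sJ$ contribute. Let $\phi_l$ be the
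$\psi_\sN$-Fourier coefficient of $\phi$ along $[\sU_{>l}]$, so that $\phi_m=\phi$ and
$\phi_1=W_\phi$. Let $l\geq2$ and $g_v\in\sP(F_v)(\sJ\times\sJ)$. By Lemma
\ref{lem:howe}.2, the constant term of $\phi_l$ along $\sU_l$ vanishes at $g$. Fourier
expansion along $[\sU_l]$ therefore gives
\[
\phi_l(g)=\sum_{\gamma\in\sP_{l-1}(F)\back G_{l-1}(F)}\phi_{l-1}(\gamma g),
\]
just as for a cusp form. It follows that \eqref{eq:major} majorizes $\zeta$, as well
as each step of Flicker's computation \cite{Fl}, which runs as follows. For
$l=m,\dots,2$, insert this expansion and integrate over $[\sU'_l]$. The annihilator of
$\A$ in $E$ with respect to $\psi$ is $F$, so only the terms
$\gamma\in\sP'_{l-1}(F)\back G'_{l-1}(F)$ remain, and their sum is absorbed in the
integral. After the last step the integral is $Z(s,\phi,\Phi)$.
\end{proof}
\end{paragr}

\subsection{Proof of Proposition \ref{prop:FR}}\label{ss:FR}

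\begin{paragr}[The poles.] ---
Let $\Phi=\Phi_S\otimes\Phi^S$ be adapted at $v$. Here $S\ni v$ is a finite set outside
of which all data are unramified, and $\Phi^S$ is the characteristic function of the
integral points. For $\nu\in i\ago_M^*$ and $\Re(s)$ large, the unramified computation
of \cite{Fl} gives
\[
Z(s,\phi_\nu,\Phi)=(\Delta^S_{G'})^{-1}L^S(s,\Pi(\nu),\As_G)\,Z_S(s,\phi_\nu,\Phi),
\]
where $Z_S$ is the integral over $\sN'(F_S)\back G'(F_S)$. The exponents of the unitary
generic representations $\Pi(\nu)_w$, $w\in S$, lie in $(-\frac12,\frac12)$ and do not
depend on $\nu$. So $Z_S$ converges and is holomorphic on a half-plane
$\mathcal D=\{\Re(s)>1-\epsilon\}$ independent of $\nu$ \cite[\S3.3]{BP1}. We take
$0<\epsilon<1$.

The $L$-function is a product, over the cuspidal constituents of each of $\Pi_n$ and
$\Pi_{n+1}$, of factors $L^S(s+2\nu_j,\pi_j,\As^\pm)$ and
$L^S(s+\nu_j+\nu_{j'},\pi_j\times\pi_{j'}^c)$ with $j<j'$, where $c$ denotes Galois
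conjugation. By \cite{JS,Fl,FZ}, exactly $d=r_0+r$ of these factors have a pole in
$\mathcal D$. These poles are simple and lie at $s=1-x_k(\nu)$, $1\leq k\leq d$. Here
$x_k=2\nu_j$ for a constituent $\pi_j$ of $\Pi_0$, and $x_k=\nu_j+\nu_{j'}$ for a pair
$(\pi_j,\pi_{j'})=(\tau_i,\tau_i^*)$. The forms $x_k$ are linearly independent, and
their common kernel is $i\ago_\Pi^*$. Thus
\[
\Psi(s,\nu)=Z(s,\phi_\nu,\Phi)\prod_{k=1}^d(s-1+x_k(\nu))
\]
is holomorphic in $s\in\mathcal D$. No factor vanishes on $\Re(s)=1$ \cite{Sh}, so for
$\la\in i\ago_\Pi^*$
\begin{equation}\label{eq:Psi1}
\Psi(1,\la)=(\Delta^S_{G'})^{-1}L^{S,*}(1,\Pi_\la,\As_G)\,Z_S(1,\phi_\la,\Phi).
\end{equation}
\end{paragr}

\begin{paragr}[Uniform bounds.] ---
\begin{lemma}\label{lem:bound}
For $s$ in a compact subset of $\mathcal D$, the functions $\Psi(s,\cdot)$ form a
bounded subset of the Schwartz space of $i\ago_M^*$.
\end{lemma}

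\begin{proof}
Let $\iota(g)={}^tg^{-1}$. Take a split place $v'\notin S$, with residue field of order
$q$, and form $\sJ$ and $\beps$ at $v'$. Put $\phi_\nu^\flat=R(\beps\circ\iota)\phi_\nu$.
Let $\Phi^\flat$ be obtained from $\Phi$ by replacing the component at $v'$ with the
function whose Fourier transform is $\mathbf 1_{\be\sJ}$. Poisson summation gives
\begin{equation}\label{eq:poisson}
|g|\,\vartheta_\Phi(g)=\vartheta_{\widehat\Phi}(\iota(g))
\end{equation}
for every $\Phi$. Proposition \ref{prop:unfold} applies to
$(\phi^\flat_\nu,\Phi^\flat)$ at $v$, and to
$(\phi^\flat_\nu\circ\iota,\widehat{\Phi^\flat})$ at $v'$. Hence
$\int_{[G']}|\phi_\nu^\flat\vartheta_{\Phi^\flat}|\,|g|^a\,dg$ is bounded by a
continuous semi-norm of $\phi_\nu^\flat$ for $a\gg0$ and for $a\ll0$. The same is then
true for all $a$. By \eqref{eq:lapid}, the function
\[
B(s,\nu)=\zeta(s,\phi_\nu^\flat,\Phi^\flat)\prod_k(s-1+x_k(\nu))
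\]
is entire in $s$, and is Schwartz in $\nu$ locally uniformly in $s$.

We compare $B$ with $\Psi$. For $\Re(s)$ large both are Euler products, which differ
only at $v'$. Let $\widetilde W(g)=W(w_0\iota(g))$, where $w_0$ is antidiagonal with
alternating signs. This is again a $\psi_\sN$-Whittaker function. By the local
functional equation \cite{JPSS}, the ratio
$Z_{v'}(1-s,\widetilde W,\widehat\Phi)/Z_{v'}(s,W,\Phi)$ does not depend on the pair
$(W,\Phi)$. For the spherical pair, with $W^\circ(1)=1$, the numerator is a positive
constant times $L(1-s,\Pi(\nu)^\vee_{v'},\As_G)$. For the modified pair, the numerator
is $Z_{v'}(1-s,R(\beps)\widetilde{W^\circ},\mathbf 1_{\be\sJ})$. By Lemma
\ref{lem:howe}.1 with $l=1$ and by \eqref{eq:W1}, this is the volume of
$\sN'(F_{v'})\back\sN'(F_{v'})\sJ$. Therefore $B=D\Psi$ on
$\mathcal D\times i\ago_M^*$, where
\[
D(s,\nu)=C\,L(1-s,\Pi(\nu)^\vee_{v'},\As_G)^{-1}=C\prod_j(1-a_j(\nu)q^s).
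\]
Here $C>0$, and each $a_j$ is a constant multiple of a unitary character of
$i\ago_M^*$.

Fix $s_0\in\mathcal D$. The tuple $(a_j(\nu))_j$ stays in a compact torus. Each point of
this torus has a neighborhood on which $|D|$ is bounded below along some circle
$\Gamma\subset\mathcal D$ centered at $s_0$. Finitely many such neighborhoods cover the
torus. On each of them, for $s$ near $s_0$,
\[
\Psi(s,\nu)=\frac1{2\pi i}\oint_\Gamma\frac{B(s',\nu)}{D(s',\nu)}\,\frac{ds'}{s'-s} .
\]
The derivatives of $D$ in $\nu$ are bounded, and the lemma follows.
\end{proof}
\end{paragr}

\begin{paragr}[Dilation of $\Phi$.] ---
Let $t$ be a positive real number, embedded diagonally at the Archimedean places, with
$|t|=e^{-Y}$. Put $\Phi_t(x)=\Phi(tx)$; it is still adapted at $v$. The central
character of $\Pi(\nu)$ takes at $t^{-1}$ the value $e^{Y\langle c,x(\nu)\rangle}$,
where $x=(x_k)$ and $c=(c_k)$. Here $c_k$ is the total rank of the one or two
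constituents that occur in $x_k$; in particular $c_k>0$. By Proposition
\ref{prop:unfold}, \eqref{eq:lapid} and the substitution $g\mapsto t^{-1}g$,
\[
|t|^{(2n+1)s}\zeta(s,\phi,\Phi_t)=\int_{i\ago_M^*}
\frac{e^{Y\langle c,x(\nu)\rangle}\,\Psi(s,\nu)}{\prod_k(s-1+x_k(\nu))}\,d\nu
\]
for $\Re(s)$ large. The left side is entire, since $\phi$ is a Schwartz function. By
Lemma \ref{lem:bound} the equality persists for $\Re(s)>1$. Put
$\widehat\Psi(s,y)=\int_{i\ago_M^*}e^{\langle y,x(\nu)\rangle}\Psi(s,\nu)\,d\nu$. This
is a Schwartz function of $y\in\R^d$, locally uniformly in $s$. Insert
$(s-1+x_k)^{-1}=\int_0^\infty e^{-(s-1+x_k)u_k}du_k$ and let $s$ decrease to $1$. We get
\[
|t|^{2n+1}\zeta(1,\phi,\Phi_t)=\int_{\R_+^d}\widehat\Psi(1,Yc-u)\,du .
\]

Now let $Y\to+\infty$. By \eqref{eq:poisson},
$|t|^{2n+1}|g|\vartheta_{\Phi_t}(g)=\vartheta_{\widehat\Phi}(t^{-1}\iota(g))$. This
tends to $\widehat\Phi(0)$, and it is bounded by a power of $\|g\|$ uniformly for
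$Y\geq0$. So the left side tends to $\widehat\Phi(0)\Pc_{G'}(\phi)$. Since all $c_k$
are positive, the right side tends to $\int_{\R^d}\widehat\Psi(1,y)\,dy$. We evaluate
this by Fourier inversion. Each of the $r_0$ substitutions $x_k=2\nu_j$ contributes a
factor $\frac12$, and we obtain
\begin{equation}\label{eq:limit}
\widehat\Phi(0)\,\Pc_{G'}(\phi)=2^{-r_0}\int_{i\ago_\Pi^*}\Psi(1,\la)\,d\la .
\end{equation}
\end{paragr}

\begin{paragr}[End of the proof.] ---
Assume that $\widehat\Phi(0)=1$. It remains to see that $\Psi(1,\la)=\beta(\phi_\la)$.
Let $V$ be the set of split places outside $S$. Replacing $\phi$ with $R(g)\phi$, for
$g\in\Hc_V$, multiplies $\Psi(1,\la)$ by $g(\Pi_\la)$. So by \eqref{eq:limit} and Lemma
\ref{lem:sep}, $\Psi(1,\la)$ is the same for all adapted $\Phi_S$ of integral $1$. If
$\Phi_S$ is supported near $\be$, then
\[
Z_S(1,\phi_\la,\Phi)=\int\Phi_S(x)\int_{\sN'(F_S)\back\sP'(F_S)}
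W_{\phi_\la}(pg_x)\eta_{G'}(pg_x)\,dp\,dx,
\]
where $g_x$ is the identity with its last rows replaced by $x$. The inner integral is
continuous in $x$. Letting $\Phi_S$ tend to the Dirac mass at $\be$ in
\eqref{eq:Psi1}, we get $\Psi(1,\la)=\beta(\phi_\la)$. \qed
\end{paragr}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Comparison of relative characters}

\begin{paragr}[Transfer.] --- \label{S:transfer}
Let $S$ be a large finite set of places, containing the Archimedean ones, outside of
which $E/F$, $\Pi$, $\psi$ and $\psi'$ are unramified. From now on $h$ runs through the
finite set of Hermitian spaces of rank $n$ that have self-dual lattices outside $S$.
Such a space is determined by its localizations in $S$. A \emph{matching family}
consists of functions
\[
f=\Delta_H^S\Delta_{G'}^S\bigotimes_{v\in S}f_v\otimes\mathbf 1_{G(\mathcal O^S)},
\qquad
f^h=(\Delta^S_{U'_h})^2\bigotimes_{v\in S}f_v^{h_v}\otimes\mathbf 1_{U_h(\mathcal O^S)},
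\]
where, for each $v\in S$, the function $f_v$ and the tuple $(f_v^{h_v})_{h_v}$ indexed
by the local Hermitian spaces have matching regular orbital integrals
\cite[Definition 4.4]{BLZZ}. At a finite place, every $f_v$ and every tuple has a
transfer \cite{Zh}. At an Archimedean place this holds on dense subspaces of both
sides \cite{Xue}.

\begin{theorem}\label{thm:comp}
For every matching family and every $\la\in i\ago_\Pi^*$,
\[
\sum_h\sum_\sigma J_\sigma(\la,f^h)=|S_\Pi|^{-1}I_\Pi(\la,f),
\]
where $\sigma$ runs through the cuspidal data of $U_h$ with weak base change $\Pi$.
Only finitely many $\sigma$ have vectors of a given level.
\end{theorem}
\end{paragr}

\begin{paragr}[Multipliers.] ---
Fix levels for $f$ and the $f^h$, and a set $V$ containing almost all split places and
disjoint from $S$. A \emph{$V$-character} of $\bG\in\{G,U_h\}$ is a pair formed by an
infinitesimal character and a character of the spherical Hecke algebra at $V$. In
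\cite{BLZZ} an algebra of \emph{multipliers} is constructed. They are functions $\mu$
of $V$-characters, holomorphic along families of induced representations, and they
include the Hecke algebra at $V$. They act on Schwartz functions of the given level,
with $\rho(\mu\star f)=\mu(\rho)\rho(f)$. We use the following results.
\begin{itemize}
\item[(a)] \cite[Theorem 3.19]{BLZZ}. For each $V$-character $\xi$ there is $\mu$ with
$\mu(\xi)\neq0$ such that $R(\mu\star f)$ kills the $\chi$-part of $L^2([U_h])$, resp.\
of $L^2(A_G(\A)G(F)\back G(\A))$, with one exception. The exception is when some
representation induced from a complex unramified twist of $\chi$ agrees with $\xi$ at
infinity and at almost all $v\in V$.
\item[(b)] \cite[Proposition 4.8 and Lemma 4.12]{BLZZ} and \cite{CZ}. Suppose that the
$V$-character of $G$ is the base change of those of the $U_h$. Then the multipliers
$\mu$ and $\mu_h$ of (a) can be chosen so that $\mu_h$ is the composite of $\mu$ with
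base change. For any multipliers so related, and any matching family,
$I(\mu\star f)=\sum_hJ(\mu_h\star f^h)$.
\item[(c)] \cite[Theorem 4.14]{BLZZ}. A cuspidal representation of a unitary group that
is generic at almost all split places has an isobaric weak base change, and this base
change is compatible with infinitesimal characters.
\end{itemize}
\end{paragr}

\begin{paragr}[Proof of Theorem \ref{thm:comp}.] ---
Let $\Xgo_h$ be the set of data $\sigma$ with weak base change $\Pi$ that have vectors
of the level of $f^h$. By (c) they all have the same infinitesimal character, so
$\Xgo_h$ is finite by Harish-Chandra's theorem. Choose $V$ so that, for all $h$ and all
$\sigma\in\Xgo_h$, the base change of $\sigma_{0,v}$ is $\Pi_{0,v}$ at every $v\in V$.

There are only countably many cuspidal representations of unitary groups. So we can
choose $\la^0\in i\ago_\Pi^*$ such that no $\tau_i[\la^0_i]$ and no
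$\tau_i^*[-\la_i^0]$ occurs in the weak base change of any of them. Since
$\Pi_{\la^0}$ is conjugate self-dual, its $V$-character is a base change. Let $\mu$ and
$\mu_h$ be attached to it by (a) and (b). By Ramakrishnan's theorem, $\mu\star f$
satisfies the hypothesis of Theorem \ref{thm:I}.

We check that $\mu_h\star f^h$ satisfies the hypothesis of Theorem \ref{thm:J} for
$\Xgo_h$. Let $\rho_1\boxtimes\dots\boxtimes\rho_l\boxtimes\rho_0$ be an exceptional
datum in (a), with twist $\nu$, where $\rho_0$ is the component on unitary groups. At
almost all split places the induced representation has a generic constituent, so
$\rho_0$ is generic there. Let $\Xi$ be its weak base change. Then, in each of the two
factors,
\[
\Pi_{\la^0}\simeq\Xi\boxplus\rho_1[\nu_1]\boxplus\rho_1^*[-\nu_1]\boxplus\dots
\boxplus\rho_l[\nu_l]\boxplus\rho_l^*[-\nu_l].
\]
By regularity no $\rho_j$ is conjugate self-dual. By the choice of $\la^0$, the
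representation $\Xi$ contains none of the $\tau_i[\la_i^0],\tau_i^*[-\la_i^0]$. So the
pairs $\{\rho_j,\rho_j^*\}$ are the pairs $\{\tau_i,\tau_i^*\}$, and $\Xi=\Pi_0$. The
datum thus has weak base change $\Pi$. It lies in $\Xgo_h$ or is killed by the level.

Take $z$ as in Theorem \ref{thm:FR}, at a place of $V$. For $g\in\Hc_V$, apply (b) to
the multiplier $gz\mu$. Let $b(\la)$ be the difference of the two sides of Theorem
\ref{thm:comp}; it is continuous. Theorems \ref{thm:J} and \ref{thm:I} give
\[
\int_{i\ago_\Pi^*}g(\Pi_\la)\,z(\Pi_\la)\mu(\Pi_\la)\,b(\la)\,d\la=0 ,
\]
with absolute convergence. By Lemma \ref{lem:sep}, $z(\Pi_\la)\mu(\Pi_\la)b(\la)=0$. The
function $z(\Pi_\la)\mu(\Pi_\la)$ is analytic and non-zero at $\la^0$. So $b$ vanishes
on a dense set, and hence everywhere. \qed
\end{paragr}

\subsection{Proof of Theorem \ref{thm:GGP}}

\begin{paragr}[Proof of $1\Rightarrow2$.] ---
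By \S\ref{S:forms} and the irreducibility of $\Pi_\la$, condition 1 holds if and only
if the distribution $I_\Pi(\la,\cdot)$ is non-zero. In that case it is non-zero on some
factorizable function. By continuity and \S\ref{S:transfer}, it is non-zero on the
member $f$ of a matching family, for $S$ large. By Theorem \ref{thm:comp}, some
$J_\sigma(\la,f^h)$ is non-zero. Hence $\Pc(\cdot,\la)$ is non-zero on the space induced
from some irreducible summand of the $\sigma$-isotypic cusp forms.
\end{paragr}

\begin{paragr}[Proof of $2\Rightarrow1$.] ---
Choose a factorizable $f_1\in\Sc(U_h(\A))$ such that $\Pc(I(\la,f_1)\,\cdot,\la)\neq0$.
Put $f^h=f_1*f_1^*$ and take $S$ large. Complete its components in $S$ by zero on the
other local Hermitian spaces, so that $f^{h'}=0$ for $h'\neq h$. Each term on the left
side of Theorem \ref{thm:comp} is then a sum of squares
$|\Pc(I(\la,f_1)\varphi,\la)|^2$, and the total is positive. The sum over $\sigma$ is
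finite at a fixed level. So the total remains non-zero when we approximate the
Archimedean tuples by tuples that have a transfer. Theorem \ref{thm:comp} now gives
$I_\Pi(\la,\cdot)\neq0$. \qed
\end{paragr}

\subsection{Proof of Theorem \ref{thm:II}}

\begin{paragr}[Reductions.] ---
Take $S$ large, with $\varphi$ spherical outside $S$. By the unramified computation
\cite[Theorem 2.12]{Ha}, the formula to be proved is
\begin{equation}\label{eq:II}
|\Pc(\varphi,\la)|^2=\frac{\Lc^S(\frac12,\Sigma_\la)}{|S_\Pi|\,\Delta^S_{U'_h}}
\int_{U'_h(F_S)}\langle\Sigma_\la(x)\varphi,\varphi\rangle_{\rm Pet}\,dx .
\end{equation}
Both sides are continuous in $\varphi$ and in $\la$, by temperedness. So we may assume
that $\varphi$ is finite under a maximal compact subgroup. We may also assume that
$\la$ is generic, in the sense that for each of the countably many $\sigma'$ with weak
base change $\Pi$, the local components of $\Sigma'_\la$ are irreducible. If some
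$\Sigma_{\la,v}$ has no non-zero continuous $U'_h(F_v)$-invariant form, both sides of
\eqref{eq:II} vanish. We exclude this case.

By \cite{Mok,KMSW}, the $\sigma'_0$ occur with multiplicity one, and the
$\Sigma'_{\la,v}$ belong to the tempered $L$-packets with base change $\Pi_{\la,v}$. By
the local Gan-Gross-Prasad conjecture \cite{BP3}, the union of these packets over the
local Hermitian spaces has exactly one member with a non-zero invariant form. If
$J_{\sigma'}(\la,f^{h'})\neq0$, it follows that $h'_v=h_v$ and
$\sigma'_v\simeq\sigma_v$ for all $v$. So Theorem \ref{thm:comp} reduces to
\begin{equation}\label{eq:one}
J_\sigma(\la,f^h)=|S_\Pi|^{-1}I_\Pi(\la,f).
\end{equation}
\end{paragr}

\begin{paragr}[Factorization.] ---
For $v\in S$, let
\[
I_v(f_v)=\sum_W\int_{(\sN\cap H)(F_v)\back H(F_v)}(R(f_v)W)(x)\,dx\cdot
\overline{\int_{\sN'(F_v)\back\sP'(F_v)}W(p)\eta_{G'}(p)\,dp}.
\]
The sum is over a basis of the Whittaker model of $\Pi_{\la,v}$ that is orthonormal for
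$\int_{\sN(F_v)\back\sP(F_v)}|W|^2$. For $\varphi'$ in the induced space of $\Pi_\la$,
spherical outside $S$, one has
\[
\langle\varphi',\varphi'\rangle_{\rm Pet}
=\frac{L^{S,*}(1,\Pi_\la,\mathrm{Ad})}{\Delta_G^S}
\int_{\sN(F_S)\back\sP(F_S)}|W_{E(\varphi',\la)}(p)|^2\,dp .
\]
This is the formula of Jacquet and Shalika, extended to induced representations in
\cite[\S11 and Appendix A]{FLO}; see also \cite[Proposition 8.1.2.1]{BCZ}. The adjoint
$L$-function is the product of the $L$-functions of $\As_G$ and of $\As'$, and
$L^{S,*}(1,\Pi_\la,\As_G)$ is real. The unramified part of $\Pc_H^*$ is
$L^S(\frac12,\Pi_\la)/\Delta_H^S$. Hence, for the member $f$ of a matching family,
\begin{equation}\label{eq:factor}
I_\Pi(\la,f)=\frac{L^S(\frac12,\Pi_\la)}{L^{S,*}(1,\Pi_\la,\As')}\prod_{v\in S}I_v(f_v).
\end{equation}
\end{paragr}

\begin{paragr}[Conclusion.] ---
By \cite[Theorem 5.4.1]{BP2}, there are constants $\kappa_v$, with
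$\prod_{v\in S}\kappa_v=1$, such that for matching functions
\[
I_v(f_v)=\kappa_v\int_{U'_h(F_v)}
\Tr\big(\Sigma_{\la,v}(x)\Sigma_{\la,v}(f_v^{h_v})\big)\,dx .
\]
Put $f_S^h=\bigotimes_{v\in S}f_v^{h_v}$. Outside $S$, the function $f^h$ projects on
the spherical vectors and multiplies them by
$(\Delta^S_{U'_h})^2/\Delta^S_{U_h}=\Delta^S_{U'_h}/\prod_{i=1}^{n+1}L^S(i,\eta^i)$. So
\eqref{eq:one} and \eqref{eq:factor} give
\[
\sum_{\varphi'}\Pc(I(\la,f^h_S)\varphi',\la)\overline{\Pc(\varphi',\la)}
=\frac{\Lc^S(\frac12,\Sigma_\la)}{|S_\Pi|\,\Delta^S_{U'_h}}
\int_{U'_h(F_S)}\Tr\big(\Sigma_{\la,S}(x)\Sigma_{\la,S}(f_S^h)\big)\,dx ,
\]
where $\varphi'$ runs through an orthonormal basis of the vectors spherical outside $S$.
By \S\ref{S:transfer}, linearity and continuity, this holds for all
$f_S^h\in\Sc(U_h(F_S))$. Since $\Sigma_{\la,S}$ is irreducible, we can take $f_S^h$
acting as $\varphi'\mapsto\langle\varphi',\varphi\rangle_{\rm Pet}\,\varphi$. This gives
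\eqref{eq:II}. \qed
\end{paragr}

\end{document}
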